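\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}

\title{Subsystems of local nets with trivial superselection structure:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carpi and Conti proved that if a local net $\F$ in four dimensions has trivial superselection structure, then every Haag-dual covariant subsystem has the form $\F_1^G\otimes1$, where $\F=\F_1\otimes\F_2$ and $G$ is compact. We give a short proof from textbook operator algebra. The Stinespring dilation of the conditional expectation onto the subsystem carries two mutually local copies of $\F$. Comparing them produces both the tensor decomposition and the group. The construction uses no localized endomorphisms, no statistics and no Doplicher--Roberts reconstruction. We also remove the split property from the hypotheses.
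\end{abstract}

\section{Introduction}

\subsection*{Setting and statement}

The letters $O$ and $W$ denote open double cones and wedges in four-dimensional Minkowski space, and $O'$, $W'$ their open spacelike complements. For a net $\cS$ of von Neumann algebras over double cones and an open set $X$, put $\cS(X)=\bigvee_{O\subset X}\cS(O)$ and $\cS_\infty=\cS(\mathbb R^4)$. Elements of $\bigcup_O\cS(O)$ are called \emph{local}. A \emph{representation} of $\cS$ is a nonzero unital representation of the $C^*$-algebra they generate. We write $\cL(H)$ for the bounded operators on $H$.

Let $\F$ be an isotonous local net on a separable Hilbert space $H$. We make the following assumptions.
\begin{itemize}
\item[(H1)] $\F$ is covariant under a strongly continuous positive-energy unitary representation $U$ of the connected Poincar\'e group. The translation-invariant vectors are the multiples of a unit vector $\Omega$, which is then $U$-invariant. Put $\omega=\langle\Omega,\cdot\,\Omega\rangle$.
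\item[(H2)] $\Omega$ is cyclic for every $\F(O)$. By locality it is also separating.
\item[(H3)] Haag duality holds: $\F(O')=\F(O)'$.
\item[(H4)] The modular group of $(\F(W),\Omega)$ is given by the boosts preserving $W$.
\item[(S)] If $\overline O\subset\tilde O$, there is a type I factor between $\F(O)$ and $\F(\tilde O)$.
\item[(A)] Every DHR representation of $\F$ is a multiple of the identity representation.
\end{itemize}
A representation is \emph{DHR} if, for each $O$, it is unitarily equivalent to the identity representation on the $C^*$-algebra generated by the $\F(O_1)$ with $O_1\subset O'$. These are the hypotheses of \cite{CC1}, less those on the TCP operator.

A \emph{subsystem} is an isotonous $U$-covariant net of von Neumann subalgebras $\cS(O)\subset\F(O)$. It is \emph{Haag-dual} if $\cS(O)=\bigcap_{W\supset O}\cS(W)$. Let $e_\cS$ be the projection onto $H_\cS=\overline{\cS_\infty\Omega}$, and let $\hat\cS$ be the restriction of $\cS$ to $H_\cS$. Restriction is faithful on local algebras, so $\cS$ and $\hat\cS$ have the same representations. The \emph{coset subsystem} is $\cS^c(O)=\F(O)\cap\cS_\infty'$.

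\begin{theorem}
Let $\B$ be a Haag-dual subsystem of $\F$. Put $\D=\B^c$, $\F_1=\B^{cc}\supset\B$ and $H_1=H_{\F_1}$.
\begin{itemize}
\item[(a)] The map $x\Omega\otimes d\Omega\mapsto xd\Omega$, for local $x\in\F_1$ and $d\in\D$, is a unitary equivalence of covariant nets $\hat\F_1\otimes\hat\D\cong\F$.
\item[(b)] Let $G$ be the group of unitaries on $H_1$ that fix $\Omega$, commute with $\B$ and normalize every $\hat\F_1(O)$. Then $G$ is strongly compact and commutes with $U|_{H_1}$, and under \textup{(a)}
\[
\B(O)=\hat\F_1(O)^G\otimes1 .
\]
\item[(c)] Every DHR representation of $\hat\B$ is a direct sum of irreducible subrepresentations of its representation on $H_1$. The pair $(\hat\F_1,G)$ is the canonical field net and gauge group of $\hat\B$. In the notation of \cite{CC1}, $\F_\B=\B^{cc}$.
\end{itemize}
In particular, if $\B^c$ is trivial then $\F_\B=\F$ and $\B=\F^G$. All of this remains true without \textup{(S)}.
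\end{theorem}

\subsection*{Previous work, and what is new}

Under (S), the theorem is due to Carpi and Conti \cite[Theorem 3.2 and Corollaries 3.1, 3.2, in the arXiv numbering]{CC1}. Massive free scalar fields had been treated by Davidson \cite{Dav}. The proof in \cite{CC1} first determines the superselection structure of $\B$. It uses
\begin{itemize}
\item Doplicher--Roberts reconstruction \cite{DR}, applied twice;
\item the extension of endomorphisms and the functoriality of field nets \cite{CDR};
\item the disintegration of DHR representations \cite{KLM}, the Wigner--Bargmann theorem, and a criterion for finite statistics \cite{DHR};
\item the extension of automorphisms to field nets \cite{BDLR} and the compactness theorem of \cite{DL};
\item the Ge--Kadison splitting theorem \cite{GK}.
\end{itemize}
The only other proof I know is in \cite{CC2}, which also covers graded-local nets. It too rests on \cite{DR,CDR} and on (S). In place of \cite{GK} it uses nets of subfactors and half-sided modular inclusions.

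Two things are new here. First, under the original hypotheses we construct the tensor decomposition and the group, and prove that all sectors occur, without any of the listed results. We quote \cite{DR,CDR} only at the end, to recognize what we have built as the object called $\F_\B$ in \cite{CC1}. Second, Section~\ref{nosplit} removes (S). That section is the only one that uses \cite{GK}.

The idea is visible when $\B=\F^G$. The Stinespring space of the expectation onto $\B$ is then $L^2(G,H)$. It carries two representations of $\F$: at the point $g$, the operator $\lambda(x)$ acts as $gxg^*$ and $\rho(x)$ acts as $x$. The centre of the algebra they generate is $L^\infty(G)$. We construct $\lambda$ and $\rho$ without knowing $G$, and read $G$ off from the centre.

This strategy is modelled on Veech's theorem in ergodic theory, which recovers a compact group from a relatively independent self-joining \cite{Vee,dJR}; see \cite{Duv} for such joinings of von Neumann algebras. From \cite{CC1} we keep two ideas: apply (A) to a representation of $\F$ made from one of $\B$, and use Haag duality to squeeze an algebra between two tensor products. Lemmas~\ref{vac} and~\ref{exp} are known, as is the connectedness argument (G1) below; compare \cite{Wic} and \cite[\S3]{CDR}. The construction of $\rho$ is Arveson's commutant lifting \cite{Arv}.

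\subsection*{Tools}

We use Stinespring's dilation theorem, comparison of projections, decomposable operators and the Peter--Weyl theorem. The commutation theorem for tensor products is used in the form $\bigcap_i(P_i\otimes Q_i)=(\bigcap_iP_i)\otimes(\bigcap_iQ_i)$. We also use Takesaki's theorem \cite{Tak}: if $\Omega$ is cyclic and separating for $P$, and the subalgebra $Q\subset P$ is invariant under the modular group, then there is a conditional expectation $E:P\to Q$ such that $E(x)\Omega$ is the projection of $x\Omega$ onto $\overline{Q\Omega}$.

We need two geometric facts.
\begin{itemize}
\item[(G1)] \emph{Let $f$ be a function on the double cones in $O'$, with $f(O_1)=f(O_2)$ whenever $O_1\subset O_2$. Then $f$ is constant.} Indeed, $O'$ is connected, and two overlapping double cones contain a common one.
\item[(G2)] \emph{If $O_1\subset O'$, there is a wedge with $O\subset W$ and $O_1\subset W'$.} Let $p,q$ and $p_1,q_1$ be the past and future tips of $O$ and $O_1$. Neither $q_1-p$ nor $q-p_1$ is future timelike. So in signature $(+,-,-,-)$ there are future null vectors $\ell,\ell'$, necessarily not parallel, with $\ell\cdot q_1\le\ell\cdot p$ and $\ell'\cdot q\le\ell'\cdot p_1$. Take $W=\{a:\ell\cdot a>\ell\cdot p,\ \ell'\cdot a<\ell'\cdot q\}$.
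\end{itemize}

If $\dim H<\infty$, the energy-momentum spectrum is finite and Lorentz invariant, so $H=\C\Omega$ and there is nothing to prove. We assume $\dim H=\infty$. By (S) and (H2), each $\F(O)$ then contains an infinite type I subfactor, so it is properly infinite.

\section{The conditional expectation}

\begin{lemma}\label{vac}
Let $\cS$ be a subsystem.
\begin{itemize}
\item[(a)] For every wedge $W$, the vectors $s\Omega$ with $s\in\cS(O_1)$, $O_1\subset W$, are total in $H_\cS$.
\item[(b)] If $x\in\cS_\infty'$, then $e_\cS x\Omega=\omega(x)\Omega$.
\end{itemize}
In particular, $\cS(O)\cap\cS_\infty'=\C1$ and $\F_\infty=\cL(H)$.
\end{lemma}

\begin{proof}
(a) Let $\xi$ be orthogonal to these vectors and let $s\in\cS$ be local. The function $a\mapsto\langle\xi,U(a)s\Omega\rangle$ vanishes on an open set of translations. It is the boundary value of a function holomorphic in the forward tube, so it vanishes identically.

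(b) For local $s\in\cS$ we have $\langle\Omega,xU(a)s\Omega\rangle=\langle\Omega,sU(-a)x\Omega\rangle$. This function is the Fourier transform of a measure supported in both the forward and the backward closed light cone, hence at $0$. Uniqueness of the vacuum gives $\omega(sx)=\omega(s)\omega(x)$, which is (b).

If $x\in\cS(O)\cap\cS_\infty'$ or $x\in\F_\infty'$, then (b) gives $x\Omega=\omega(x)\Omega$. So $x$ is scalar by (H2).
\end{proof}

\begin{lemma}\label{exp}
For $x\in\F(O)$ there is a unique $E(x)\in\B(O)$ with $E(x)\Omega=e_\B x\Omega$. The map $E$ extends to a conditional expectation between the quasi-local $C^*$-algebras. Moreover $e_\B xe_\B=E(x)e_\B$, and $E(d)=\omega(d)1$ for local $d\in\D$.
\end{lemma}

\begin{proof}
By (H4), Lemma~\ref{vac}(a) and Takesaki's theorem, there are conditional expectations $E_W:\F(W)\to\B(W)$ with $E_W(x)\Omega=e_\B x\Omega$.

Fix $x\in\F(O)$. For $O_1\subset O'$, at most one operator commutes with $\F(O_1)$ and sends $\Omega$ to $e_\B x\Omega$. There is such an operator, namely $E_W(x)$ for any $W$ as in (G2). By (G1) it does not depend on $O_1$. So $E_W(x)$ is the same for all $W\supset O$, and lies in $\bigcap_{W\supset O}\B(W)=\B(O)$. Call it $E(x)$.

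On each local algebra $E$ is the restriction of some $E_W$, so it extends to a conditional expectation. For local $b\in\B$ we have $E(x)b\Omega=E(xb)\Omega=e_\B xb\Omega$. The last claim follows from Lemma~\ref{vac}(b).
\end{proof}

\section{Two copies of the net}

Let $\cS$ be $\F$ or $\B$, and let $\sigma$ be a representation of $\cS$ on a separable space $H_\sigma$. An \emph{$O$-isometry} is an isometry $u:H_\cS\to H_\sigma$ such that
\[
us\xi=\sigma(s)u\xi\qquad(\xi\in H_\cS,\ s\in\cS(O_1),\ O_1\subset O').
\]
Call $\sigma$ \emph{admissible} if, for every $O$, the ranges of the $O$-isometries are together total in $H_\sigma$. Countably many of them then suffice.

DHR representations of $\hat\B$ are admissible. So is the representation of $\B$ on $H$: restrict the unitaries of $\F(O)$ to $H_\B$ and use (H2).

\begin{lemma}\label{adm}
An admissible representation $\sigma$ of $\F$ is a multiple of the identity representation $\iota$.
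\end{lemma}

\begin{proof}
Fix $O$, and restrict to the $C^*$-algebra generated by the $\F(O_1)$ with $O_1\subset O'$. Choose $O$-isometries $u_n$ with total ranges. The intertwiner $(\xi_n)\mapsto\sum2^{-n}u_n\xi_n$ has dense range, so polar decomposition embeds $\sigma$ in $\iota^{\oplus\infty}$. The commutant of $\iota$ contains the properly infinite algebra $\F(O)$, so $\iota^{\oplus\infty}\cong\iota$. Also $u_1$ embeds $\iota$ in $\sigma$. The Schr\"oder--Bernstein theorem for projections gives $\sigma\cong\iota$ on this algebra. Thus $\sigma$ is DHR, and (A) applies.
\end{proof}

\begin{lemma}\label{dil}
Let $\sigma$ be an admissible representation of $\B$. Let $\sigma(E(x))=V^*\lambda(x)V$ be the minimal Stinespring dilation, with $V:H_\sigma\to K$ an isometry. Then:
\begin{itemize}
\item[(a)] $\lambda(b)V=V\sigma(b)$ for local $b\in\B$;
\item[(b)] $\lambda(\F(O_1))VH_\sigma$ is total in $K$ for every $O_1$;
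\item[(c)] $K$ is separable and $\lambda$ is a multiple of the identity representation.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), expand $\|\lambda(b)V\xi-V\sigma(b)\xi\|^2$ and use that $E$ fixes $b$ and $b^*b$.

Fix $O$ and an $O$-isometry $u$ for $\sigma$. Let $O_1\subset O'$. For $x,y\in\F(O_1)$ and $\xi,\eta\in H_\B$, Lemma~\ref{exp} gives
\[
\langle\lambda(x)Vu\xi,\lambda(y)Vu\eta\rangle
=\langle u\xi,\sigma(E(x^*y))u\eta\rangle
=\langle\xi,E(x^*y)\eta\rangle
=\langle x\xi,y\eta\rangle .
\]
Hence $x\xi\mapsto\lambda(x)Vu\xi$ extends to an isometry $\tilde u:H\to K$ that intertwines the actions of $\F(O_1)$. Enlarging $O_1$ does not change $\tilde u$, because $\F(O_1)\Omega$ is already dense. By (G1), $\tilde u$ does not depend on $O_1\subset O'$. So it is an $O$-isometry for $\lambda$.

As $u$ varies, the closed span of the ranges of the $\tilde u$ is
\[
K(O_1)=\overline{\operatorname{span}}\ \lambda(\F(O_1))VH_\sigma ,
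\]
and countably many $u$ suffice. Thus $K(O_1)$ is separable and is the same for all $O_1\subset O'$. Any two double cones lie in a common $O'$, so all the $K(O_1)$ coincide. By minimality they equal $K$. This proves (b) and shows that $\lambda$ is admissible. Lemma~\ref{adm} gives (c).
\end{proof}

From now on, $(\lambda,K,V)$ is the dilation for the representation of $\B$ on $H$. So $V:H\to K$ and $V^*\lambda(x)V=E(x)$. Lemma~\ref{dil}(b) has the following consequence.
\begin{itemize}
\item[$(*)$] An operator $A$ on $K$ that commutes with a given $\lambda(\F(O_1))$ is determined by $AV$.
\end{itemize}

\begin{lemma}\label{second}
There is a representation $\rho$ of $\F$ on $K$, also a multiple of the identity representation, such that for local $y\in\F$, $b\in\B$, $d\in\D$:
\begin{itemize}
\item[(a)] $\rho(y)V=Vy$;
\item[(b)] $\rho(\F(O))$ commutes with $\lambda(\F(O_1))$ whenever $O_1\subset O'$;
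\item[(c)] $\rho(b)=\lambda(b)$;
\item[(d)] $\rho(y)$ commutes with $\lambda(d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $O_1\subset O'$. A unitary $y\in\F(O)$ commutes with $E(\F(O_1))$. Therefore
\[
\rho(y):\lambda(x)V\xi\longmapsto\lambda(x)Vy\xi\qquad(x\in\F(O_1),\ \xi\in H)
\]
preserves inner products and defines a unitary on $K$, with inverse $\rho(y^*)$. Taking linear combinations and using $(*)$, we get for every $y\in\F(O)$ a unique $\rho(y)\in\lambda(\F(O_1))'$ satisfying (a). By (G1) it does not depend on $O_1$, which gives (b). It does not depend on $O$ either, since any two double cones are spacelike to a common third. By $(*)$, $\rho$ is a $*$-homomorphism, and (c) follows from Lemma~\ref{dil}(a).

For unitary $x\in\F(O)$, (a) and (b) show that $\lambda(x)V$ is an $O$-isometry for $\rho$. Their ranges are total by Lemma~\ref{dil}(b). So $\rho$ is admissible, and Lemma~\ref{adm} applies.

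For (d), choose $O$ with $y,d\in\F(O)$. By Lemma~\ref{vac}(a) there are finite sums $d_n$ of elements of $\D$ localized in double cones in $O'$ such that $d_n\Omega\to d\Omega$. For local $c\in\D$ we have $\|\lambda(c)V\|^2=\|E(c^*c)\|=\|c\Omega\|^2$. Hence $\lambda(d_n)V\to\lambda(d)V$ in norm, and
\[
\rho(y)\lambda(d)V=\lim\rho(y)\lambda(d_n)V=\lim\lambda(d_n)Vy=\lambda(d)\rho(y)V .
\]
Now apply $(*)$.
\end{proof}

\section{Comparing the two copies}

Let $\nu$ stand for $\lambda$ or $\rho$. There is a decomposition $K=H\otimes Y_\nu$ in which $\nu(x)=x\otimes1$. This formula extends $\nu$ normally to $\cL(H)$, and Lemma~\ref{second}(b)--(d) pass to weak closures.

For von Neumann algebras $P\subset\cL(H)$ and $Q\subset\nu(\cL(H))'$, write $\nu(P)\otimes Q$ for the algebra generated by $\nu(P)$ and $Q$. It is a tensor product in the decomposition belonging to $\nu$. Define
\begin{align*}
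\M&=\lambda(\cL(H))\vee\rho(\cL(H)), & Z&=\M\cap\M',\\
M(O)&=\M\cap\lambda(\F(O'))'\cap\rho(\F(O'))', & C_\nu(O)&=M(O)\cap\nu(\cL(H))'.
\end{align*}
By definition $C_\lambda(O)\cap C_\rho(O)=Z$. By locality and Lemma~\ref{second}(b), $\nu(\F(O))\subset M(O)$.

\begin{lemma}\label{slice}
$M(O)=\nu(\F(O))\otimes C_\nu(O)$.
\end{lemma}

\begin{proof}
Only the inclusion $\subset$ needs proof. Let $m\in M(O)$. By Haag duality, $m\in\F(O)\otimes\cL(Y_\nu)$. Given $\tilde O\supset\overline O$, choose a type I factor $N$ between $\F(O)$ and $\F(\tilde O)$, with matrix units $e_{ij}$. Then $m\in N\otimes\cL(Y_\nu)$, and its matrix entries
\[
m_{ij}=\sum_k\nu(e_{ki})\,m\,\nu(e_{jk})\in1\otimes\cL(Y_\nu)
\]
belong to $M(\tilde O)$. Hence $m\in\nu(N)\otimes C_\nu(\tilde O)$. Intersecting, we get
\[
m\in\nu(\F(O))\otimes\bigcap_{\tilde O\supset\overline O}C_\nu(\tilde O).
\]
The last intersection equals $C_\nu(O)$ provided the algebras $\F(\tilde O')$ generate $\F(O')$. To check this, take $O_1\subset O'$ and $W$ as in (G2). There are arbitrarily small translations $a$ with $\overline W\subset W+a$. Then $W+a$ contains some $\tilde O\supset\overline O$, so $\F(O_1+a)\subset\F(\tilde O')$. Let $a\to0$.
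\end{proof}

The next lemma is the main step. Its proof consists of taking relative commutants.

\begin{lemma}\label{main}
For every $O$,
\[
\F(O)=\F_1(O)\vee\D(O)\qquad\text{and}\qquad\lambda(\F_1(O))\otimes Z=\rho(\F_1(O))\otimes Z .
\]
\end{lemma}

\begin{proof}
Write $C_\nu=C_\nu(O)$. By Lemma~\ref{slice},
\begin{equation}\label{e1}
\lambda(\F(O))\otimes C_\lambda=\rho(\F(O))\otimes C_\rho .
\end{equation}
Intersecting with the commutant of $\lambda(\B_\infty)=\rho(\B_\infty)$ gives
\[
\lambda(\D(O))\otimes C_\lambda=\rho(\D(O))\otimes C_\rho .
\]
Now intersect with the commutant of $\lambda(\D_\infty)$. On the left this algebra acts in the first tensor factor, and $\D(O)\cap\D_\infty'=\C1$. On the right it acts in the second factor, by Lemma~\ref{second}(d). So
\[
C_\lambda=\rho(\D(O))\otimes\bigl(C_\rho\cap\lambda(\D_\infty)'\bigr).
\]
The last factor contains $Z$, and this equation shows that it lies in $C_\lambda\cap C_\rho=Z$. Thus
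\begin{equation}\label{e2}
C_\lambda=\rho(\D(O))\otimes Z,\qquad C_\rho\cap\lambda(\D_\infty)'=Z .
\end{equation}
Since $O$ is arbitrary, it follows that $\rho(\D_\infty)$ commutes with $\lambda(\cL(H))$. We may therefore repeat the argument with $\lambda$ and $\rho$ exchanged:
\begin{equation}\label{e3}
C_\rho=\lambda(\D(O))\otimes Z,\qquad C_\lambda\cap\rho(\D_\infty)'=Z .
\end{equation}
Next intersect \eqref{e1} with $\lambda(\D_\infty)'$. By \eqref{e2},
\begin{equation}\label{e4}
\lambda(\F_1(O))\otimes C_\lambda=\rho(\F(O))\otimes Z .
\end{equation}
Adjoin $\lambda(\D(O))$ to both sides. By \eqref{e3} and \eqref{e1},
\[
\lambda\bigl(\F_1(O)\vee\D(O)\bigr)\otimes C_\lambda=\rho(\F(O))\otimes C_\rho=\lambda(\F(O))\otimes C_\lambda ,
\]
which gives the first claim. For the second, intersect \eqref{e4} with $\rho(\D_\infty)'$ and use \eqref{e3}.
\end{proof}

\section{Proof of the theorem}

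\subsection*{(a) The tensor decomposition}

The subsystems $\F_1$ and $\D$ commute. By Lemma~\ref{vac}(b), $\omega(xd)=\omega(x)\omega(d)$ for local $x\in\F_1$ and $d\in\D$. So $x\Omega\otimes d\Omega\mapsto xd\Omega$ is an isometry $H_1\otimes H_\D\to H$. It intertwines the actions of $\F_1$, of $\D$ and of the Poincar\'e group. By Lemma~\ref{main} and (H2), it is onto and carries $\hat\F_1(O)\otimes\hat\D(O)$ to $\F(O)$. This proves (a).

As a tensor factor of $\F$, the net $\hat\F_1$ is irreducible and satisfies (H2) and (H3).

\subsection*{(b) The group}

Write $\pi(x)=x|_{H_1}$ for local $x\in\F_1$, and put $\Xi=V\Omega$. Since $Z$ is abelian, we can identify $\overline{Z\Xi}$ with $L^2(T,\mu)$ for a standard probability space $(T,\mu)$, so that $\Xi$ is the function $1$ and $Z$ acts as $L^\infty(T,\mu)$.

In both $\lambda$ and $\rho$, the vector $\Xi$ induces the pure state $\omega$ of $\cL(H)$. So it is a product vector in both decompositions of $K$, and
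\[
\langle\Xi,\nu(x)z\Xi\rangle=\omega(x)\langle\Xi,z\Xi\rangle\qquad(z\in Z).
\]
We therefore have two isometries
\[
J_\nu:H_1\otimes L^2(T,\mu)\to K,\qquad x\Omega\otimes z\Xi\mapsto\nu(x)z\Xi\qquad(x\in\F_1\text{ local},\ z\in Z),
\]
and $J_\nu$ intertwines $\pi(x)\otimes z$ with $\nu(x)z$. By Lemma~\ref{main} they have the same range. So $R=J_\rho^*J_\lambda$ is unitary. It commutes with $1\otimes L^\infty(T,\mu)$, hence
\[
R=\int_T^\oplus g_t\,d\mu(t)
\]
for a measurable family of unitaries $g_t$ on $H_1$.

\medskip\noindent\emph{Almost every $g_t$ lies in $G$.}
The unitary $R$ fixes $\Omega\otimes1$. It commutes with $\pi(\B(O))\otimes1$ by Lemma~\ref{second}(c), and it normalizes $\hat\F_1(O)\otimes L^\infty(T,\mu)$ by Lemma~\ref{main}. Let $G_O$ be the closed group of unitaries on $H_1$ that fix $\Omega$, commute with $\pi(\B(O))$ and normalize $\hat\F_1(O)$. Testing on countable generating sets shows that $g_t\in G_O$ almost everywhere. So the support of the distribution of $g_t$ lies in $\bigcap_OG_O=G$. This support has full measure, because the unitary group of $H_1$ is second countable in the strong topology.

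\medskip\noindent\emph{The fixed points.}
Define a normal map on $\cL(H_1)$ by
\[
\Phi(k)=\int_Tg_tkg_t^*\,d\mu(t).
\]
This is the compression of $R(k\otimes1)R^*$ to $H_1\otimes1$. For local $x\in\F_1$ we have $R(\pi(x)\otimes1)R^*=J_\rho^*\lambda(x)J_\rho$. Also $J_\rho(\xi\otimes1)=V\xi$ for $\xi\in H_1$, by Lemma~\ref{second}(a). Since $V^*\lambda(x)V=E(x)$, we obtain
\begin{equation}\label{avg}
\Phi(\pi(x))=\pi(E(x)).
\end{equation}
If $x\in\F_1(O)$ and $\pi(x)$ commutes with $G$, then \eqref{avg} gives $x=E(x)\in\B(O)$. Conversely, $\pi(\B(O))$ commutes with $G$ by definition. So $\pi(\B(O))=\hat\F_1(O)^G$.

\medskip\noindent\emph{Compactness.}
By \eqref{avg}, normality of $\Phi$ and irreducibility of $\hat\F_1$,
\begin{equation}\label{range}
\Phi(\cL(H_1))\subset\pi(\B)''\subset G' .
\end{equation}
Choose a positive injective trace-class operator $k$ on $H_1$. Then $\Phi(k)$ is positive, injective and of trace class, and it commutes with $G$. Its eigenspaces are finite-dimensional and $G$-invariant, and they span $H_1$. So $G$ is a closed subgroup of a product of finite-dimensional unitary groups, and is compact.

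\medskip
Finally, for $g\in G$ the unitary $g\otimes1$ fixes $\Omega$ and normalizes every $\F(W)$. It therefore commutes with their modular groups. By (H4) these are the boosts, which generate the Poincar\'e group. This proves (b).

\subsection*{(c) All sectors occur}

Since $\Phi$ is the identity on $G'$, \eqref{range} gives $\pi(\B)''=G'$. By the Peter--Weyl theorem, $\pi|_\B$ is a direct sum of irreducible representations, each with finite multiplicity.

Let $\sigma$ be any DHR representation of $\hat\B$. By Lemma~\ref{dil}(a) and (c), $\sigma$ is contained in a multiple of the representation of $\B$ on $H$. By part (a) of the theorem, the latter is a multiple of $\pi|_\B$. This proves the first assertion of (c).

It remains to match the terminology of \cite{CC1}. In \cite[\S3]{DR}, a \emph{field system with gauge symmetry} for $\hat\B$ consists of a representation $\pi$ containing the vacuum representation on a subspace $H_\B$, a strongly compact group of unitaries fixing $H_\B$ pointwise, and a net of field algebras, subject to these conditions:
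\begin{itemize}
\item the group normalizes each field algebra, with fixed points $\pi(\B(O))$;
\item the field net is irreducible and is local relative to $\pi(\B)$;
\item $H_\B$ is cyclic for each field algebra.
\end{itemize}
The system is \emph{normal} if the fields obey Bose--Fermi commutation relations. It is \emph{complete} if every irreducible DHR representation with finite statistics occurs in $\pi$. We have verified all these properties for $(\pi|_\B,G,\hat\F_1)$, with all fields bosonic.

The canonical field net and gauge group are by definition the complete normal field system. It is unique up to equivalence for an irreducible net with Haag duality and Borchers' Property B \cite[Theorem 3.5]{DR}. That $\hat\B$ is such a net, so that the name makes sense, is classical \cite{Wic,TW,Bor}. Thus $(\hat\F_1,G)$ is the canonical pair.

In \cite{CC1} the canonical field net $\F_\B$ is realized inside $\F$. It is generated by operators $\psi\in\F(O)$ with $\psi x=\tilde\tau(x)\psi$ for all local $x\in\F$. Here $\tilde\tau$ extends a localized endomorphism of $\B$, and by its definition it acts on each local algebra as conjugation by a unitary of $\B$ \cite[\S2]{CDR}. So $\tilde\tau$ fixes $\D$, each $\psi$ commutes with $\D$, and $\F_\B\subset\F_1$. The representations of $\B$ on $H_{\F_\B}\subset H_1$ are equivalent and have finite multiplicities, so $H_{\F_\B}=H_1$. Being equivalent to $\hat\F_1$, the net $\hat\F_\B$ satisfies Haag duality. Hence $\hat\F_1(O)\subset\hat\F_\B(O')'=\hat\F_\B(O)$, and $\F_\B=\F_1$. This completes the proof under (S).\qed

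\section{Removing the split property}\label{nosplit}

We used (S) twice: to see that $\F(O)$ is properly infinite, and in Lemma~\ref{slice}. We now prove both facts without it. Condition (A) is kept as stated, for all DHR representations and not only the irreducible ones.

\medskip\noindent\emph{Proper infiniteness.}
By (H2) and the proof of Lemma~\ref{vac}(b), an operator commuting with all translates of one $\F(O)$ is scalar. So the net is weakly additive. For a weakly additive local net with positive energy, Borchers' theorem \cite{Bor} says that if $\overline{O_0}\subset O$, every nonzero projection of $\F(O_0)$ is equivalent to $1$ in $\F(O)$. By (H2), $\F(O_0)$ contains a projection $p\neq0,1$. Then $p\sim1\sim1-p$ in $\F(O)$, so $\F(O)$ is properly infinite.

\medskip\noindent\emph{Lemma~\ref{slice}.}
We recall why wedge duality holds and $\F(W)$ is a factor. The subalgebra $\F(W')\subset\F(W)'$ is invariant under the modular group and has $\Omega$ as a cyclic vector, so Takesaki's theorem gives equality. If $z$ is central in $\F(W)$, then $z\Omega$ is boost invariant by (H4). By Mautner's lemma it is invariant under the two groups of lightlike translations that the boosts rescale. It is then invariant under a group of timelike translations, and so under all translations by positivity of the energy. Hence $z$ is scalar.

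Define $M(W)$ like $M(O)$, with $W'$ in place of $O'$. In the decomposition $K=H\otimes Y_\nu$ we have
\[
\F(W)\otimes1\subset M(W)\subset\F(W)\otimes\cL(Y_\nu).
\]
The theorem of Ge and Kadison \cite{GK} says that if $N$ is a factor, every von Neumann algebra between $N\otimes1$ and $N\otimes\cL(Y)$ has the form $N\otimes Q$. So $M(W)=\F(W)\otimes Q_W$. By (G2), $\F(O')=\bigvee_{W\supset O}\F(W')$. Together with Haag duality and wedge duality this gives
\[
M(O)=\bigcap_{W\supset O}M(W)=\F(O)\otimes\bigcap_{W\supset O}Q_W .
\]
The second factor is then $C_\nu(O)$, which proves Lemma~\ref{slice}. The rest of the proof is unchanged.\qed

\end{document}
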